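\documentclass[11pt]{article}

\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[hidelinks]{hyperref}

\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\bC}{\boldsymbol{C}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\oR}{\overline{R}}
\newcommand{\BW}{\mathrm{BW}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
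\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{\Large\textsc{The Resonance as a Branch Point\\ of the Scattering Matrix\\ in the massless Spin-Boson Model}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the singularity which the resonance produces in the one-boson scattering matrix of the massless Spin-Boson model at small coupling $g$. The form factor behaves like $|k|^{-1/2+\mu}$ at small momenta, and we allow every $\mu>-1/2$. This is the whole range in which the Hamiltonian is bounded below, and it contains the relativistic case $\mu=0$. We continue the integral kernel of the scattering matrix analytically around the resonance energy. There it has a simple pole term and a branching term of order $1+4\mu$, whose coefficient we compute and show to be non-zero. Hence the singularity sits exactly at the resonance, as in Simon's theorem for Schr\"odinger operators, but a meromorphic continuation does not exist. For real energies we prove the Breit--Wigner formula with an error of order $g^4$, uniformly in the energy, and we show that this order is optimal.
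\end{abstract}

\section{Introduction}

In this paper we study how the resonance of the massless Spin-Boson model appears in its scattering matrix. The model couples an atom with two levels $0=e_0<e_1$ to a massless scalar field, through a form factor of size $|k|^{-1/2+\mu}$ at small momenta. For a small coupling constant $g$, the lower level becomes the ground state energy $\lambda_0$ and the upper level becomes a resonance $\lambda_1$ in the lower half-plane.

For Schr\"odinger operators, Simon \cite{simon} related resonances to the singularities of a meromorphic continuation of the scattering matrix. With massless bosons, the resonance is not an isolated point of the spectrum of the dilated Hamiltonian, and already its construction requires the renormalization group \cite{bfs} or multiscale analysis \cite{pizzo,bbp,bdh-res}. Ballesteros, Deckert and H\"anle \cite{bdh-scat} were the first to connect it to the scattering matrix. For $\mu\in(0,1/2)$ they showed that the transition matrix coefficient $T(h,l)$ between one-boson states equals a Lorentzian term of order $g^2$, up to an error $C(h,l)g^3|\log g|$. In \cite{bdh-exact}, for the same $\mu$, they expressed the integral kernel of $T$ exactly through the dilated resolvent. The massive model is treated in \cite{bdfh}, and expansions of scattering amplitudes in the Pauli--Fierz model are given in \cite{bfp}.

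The formula of \cite{bdh-exact} is interpreted there as exhibiting a pole of a meromorphic continuation. However, continuous spectrum is attached to $\lambda_1$, so the formula alone does not decide what kind of singularity occurs. The closest result on this question is due to Abou Salem, Faupin, Fr\"ohlich and Sigal \cite[Theorem 1.4]{affs}. In non-relativistic QED and in the infrared regular Nelson model, they showed that resolvent matrix elements on a dense set of vectors equal a pole term plus $O(|\lambda_1-z|^{-\beta})$, with some $\beta<1$, in a wedge at the resonance. They also expected these matrix elements to be ramified at the resonance.

We settle the question for the one-boson scattering matrix of the Spin-Boson model. Let $E$ be the boson energy and $u=\lambda_1-\lambda_0-E$. Up to an explicit analytic factor, the kernel is a function $t(E)$. Loosely put, Theorem \ref{thm:branch} below states that
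\begin{align}\label{eq:intro}
t(E)=\frac{Z}{u}+\text{polynomial}+\text{const}\cdot g^4\,u^{1+4\mu}+\text{higher orders},\qquad u\to0,
\end{align}
with a non-zero constant, and with an additional factor $\log u$ if $4\mu$ is an integer. Theorem \ref{thm:BW} improves the error $C(h,l)g^3|\log g|$ of \cite{bdh-scat} to $Cg^4\norm{h}\norm{l}$, and the power $g^4$ cannot be improved.

The exponent in \eqref{eq:intro} has a simple origin. By a parity selection rule, the absorption of the incoming boson can excite the atom only together with an even number of soft bosons. Two soft bosons of total energy $x$ have spectral weight $x^{3+4\mu}$, and their emission amplitude is of order $1/x$. The same mechanism is familiar from optical line shapes for quadratic electron-phonon coupling; see, e.g., \cite{mz}. The relation between elastic scattering and the spin susceptibility is also well known in physics; see, e.g., \cite{lehur}.

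Both theorems hold for all $\mu>-1/2$. For $\mu\le0$, the ground state was constructed at small coupling in \cite{hh,bbkm} ($\mu=0$) and \cite{hhs} ($\mu>-1/2$), and analyticity of its energy was proven in \cite{hh,abd}. Reker \cite{reker} constructed the resonance for $\mu=0$. We are not aware of a construction of the resonance for $\mu<0$, and we give one in Section \ref{sec:spectral}. It follows the multiscale scheme of \cite{pizzo,bbp,bdh-res} and uses the identity $P\sigma_1P=0$ for eigenprojections, as do \cite{bbkm,reker}. The new ingredient is the induction hypothesis: we estimate whole products of resolvents and spin flips, rather than single resolvents. Apart from textbook facts, the proofs are self-contained.

\subsection{The Spin-Boson model}

Let $\mathcal F$ be the bosonic Fock space over $L^2(\R^3)$, with vacuum $\Omega$, number operator $N$, and annihilation and creation operators $a(h)$, $a(h)^*$. Inner products are antilinear in the first argument. We set $\omega(k)=|k|$, $H_f=\dd\Gamma(\omega)$ and $\Phi(v)=a(\overline v)+a(v)^*$; note that $\Phi(v)$ is linear in $v$. On $\cH=\C^2\otimes\mathcal F$ we consider
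\begin{align}\label{eq:H}
H:=K+H_f+g\,\sigma\Phi(f),\qquad
K:=\begin{pmatrix}e_1&0\\0&e_0\end{pmatrix},\qquad
\sigma\equiv\sigma_1:=\begin{pmatrix}0&1\\1&0\end{pmatrix}.
\end{align}
The normalized eigenvectors of $K$ are $\varphi_0=(0,1)^T$ and $\varphi_1=(1,0)^T$. The form factor is that of \cite{bdh-scat}, with a larger range of $\mu$:
\begin{align}\label{eq:f}
f(k)\equiv f(|k|):=e^{-k^2/\Lambda^2}|k|^{-\frac12+\mu},\qquad \Lambda>0,\quad \mu>-\tfrac12 .
\end{align}
Since $f,f/\sqrt\omega\in L^2$, the operator $H$ is self-adjoint on $\mathcal D(H_f)$ and bounded below; see Appendix \ref{app:standard}. We abbreviate
\begin{align}\label{eq:J}
J(x):=4\pi x^2f(x)^2=4\pi x^{1+2\mu}e^{-2x^2/\Lambda^2},\qquad
\alpha:=\mu+\tfrac12>0,\qquad \gamma:=1+4\mu>-1 .
\end{align}
Identity operators in tensor products are omitted. Constants $C,c>0$ may depend on the model and on auxiliary parameters that have been fixed. They never depend on $g$, on the scale index $n$, or on a spectral parameter.

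\subsection{Access to the resonance: Complex dilation}

For real $\theta$, let $U_\theta$ be the second quantization of $\psi(k)\mapsto e^{-3\theta/2}\psi(e^{-\theta}k)$. Then $U_\theta HU_\theta^{-1}$ equals
\begin{align}\label{eq:Htheta}
H^\theta:=K+e^{-\theta}H_f+g\,\sigma\Phi(f^\theta),\qquad
f^\theta(k):=e^{-(1+\mu)\theta}e^{-e^{-2\theta}k^2/\Lambda^2}|k|^{-\frac12+\mu}.
\end{align}
This formula defines an analytic family of type A for $|\Im\theta|<\pi/4$. In Proposition \ref{prop:model} we show that, for $\Im\theta>0$ and small $g$, the operator $H^\theta$ has eigenvalues $\lambda_i$ close to $e_i$, with rank-one eigenprojections $P_i^\theta$, $i=0,1$. Its spectrum lies in two narrow cones with vertices $\lambda_0$ and $\lambda_1$. We call $\lambda_1$ the resonance. For $\mu\in(0,1/2)$ it is the resonance of \cite{bdh-scat}, which is also the vertex of such a cone. The numbers $\lambda_i$ and
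\begin{align}\label{eq:Zchi}
Z:=\Tr\big[P_0^\theta\sigma P_1^\theta\sigma\big],\qquad
\chi_i:=\lim_{w\downarrow0}\Tr\big[P_i^\theta\sigma(H^\theta-\lambda_i+e^{-\theta}w)^{-1}\sigma\big]
\end{align}
do not depend on $\theta$. One may regard $\chi_0$ and $\chi_1$ as the static polarizabilities of the two states. We shall see that
\begin{align}\label{eq:values}
Z=1+O(g^2),\qquad \chi_i=\frac{(-1)^i}{e_1}+O(g^2),\qquad \Im\lambda_1=-\pi g^2J(e_1)+O(g^4).
\end{align}

\subsection{Scattering theory}

Let $\Psi$ be the normalized ground state of $H$. For $h\in\mathfrak h_0:=C_c^\infty(\R^3\setminus\{0\})$ we write $h_t:=e^{-it\omega}h$. The outgoing and incoming one-boson states are
\begin{align}\label{eq:asy}
a_\pm(h)^*\Psi:=\lim_{t\to\pm\infty}e^{it(H-\lambda_0)}a(h_t)^*\Psi .
\end{align}
These limits exist by Lemma \ref{lem:prelim}. As in \cite{bdh-scat}, the scattering and transition matrix coefficients are
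\begin{align}\label{eq:ST}
S(h,l):=\langle a_+(h)^*\Psi,a_-(l)^*\Psi\rangle,\qquad T(h,l):=S(h,l)-\langle h,l\rangle,\qquad h,l\in\mathfrak h_0 .
\end{align}

\section{Main results}

We first introduce the functions that appear in the statements.

\begin{definition}\label{def:main}
For $h,l\in\mathfrak h_0$ and $r>0$ we set
\begin{align}
G(r):=r^4f(r)^2\int_{S^2}\dd\hat k\int_{S^2}\dd\hat k'\;\overline{h(r\hat k)}\,l(r\hat k').
\end{align}
With $F(z):=\langle\sigma\Psi,(H-z)^{-1}\sigma\Psi\rangle$ and $E_*:=\lambda_1-\lambda_0$, we define for $E>0$
\begin{align}\label{eq:t}
t(E):=F(\lambda_0+E+i0)+F(\lambda_0-E),\qquad
t_{\BW}(E):=\frac{Z}{E_*-E}+\frac{\overline Z}{\overline{E_*}+E}.
\end{align}
Finally,
\begin{align}\label{eq:b}
\fb(u):=\begin{cases}-\dfrac{\pi}{\sin\pi\gamma}\,u^\gamma,&\gamma\notin\N_0,\\[2mm] -(-u)^\gamma\log u,&\gamma\in\N_0 .\end{cases}
\end{align}
\end{definition}

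\begin{theorem}[Scattering formula]\label{thm:BW}
Let $\mu>-1/2$. There are $g_0,C>0$ such that the following holds for $0<g\le g_0$. The boundary value in \eqref{eq:t} exists for every $E>0$, and
\begin{align}\label{eq:exact}
T(h,l)=2\pi ig^2\int_0^\infty\dd r\,G(r)\,t(r),\qquad h,l\in\mathfrak h_0 .
\end{align}
Moreover,
\begin{align}\label{eq:uniform}
\sup_{E>0}|t(E)-t_{\BW}(E)|\le Cg^2 ,
\end{align}
and consequently
\begin{align}\label{eq:g4}
\Big|T(h,l)-2\pi ig^2\int_0^\infty\dd r\,G(r)\,t_{\BW}(r)\Big|\le Cg^4\norm{h}_2\norm{l}_2 .
\end{align}
There is a $g$-independent $h=l\in\mathfrak h_0$ for which the left-hand side of \eqref{eq:g4} is at least $cg^4$ for all small $g$.
\end{theorem}

Eq.\ \eqref{eq:exact} says that $T$ has the integral kernel $2\pi ig^2\delta(|k|-|k'|)f(|k|)^2\,t(|k|)$. The factor $f^2$ is analytic and has no zeros in the right half-plane, so the singularities of the kernel are those of $t$.

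\begin{theorem}[The singularity at the resonance]\label{thm:branch}
Let $\mu>-1/2$, $\nu\in(0,\pi/4)$ and $E_{\max}>2e_1$, and set
\begin{align}
\mathcal O:=\{E\in\C:0<|E|<E_{\max},\ |\arg E|<\nu\},\qquad \Gamma:=E_*+e^{-i\nu}[0,\infty).
\end{align}
There are $g_0,\delta>0$ such that the following holds for $0<g\le g_0$.
\begin{enumerate}[(i)]
\item The function $t$ extends holomorphically from $(0,E_{\max})$ to $\mathcal O\setminus\Gamma$. From either side, it extends further across every point of $\mathcal O\cap\Gamma$ other than $E_*$.
\item Write $u=E_*-E$ with $\arg u\in(-\pi-\nu,\pi-\nu)$. There is a polynomial $\mathsf p$ of degree at most $\gamma$ (zero if $\gamma<0$) such that, uniformly in $\arg u$,
\begin{align}\label{eq:expansion}
t(E)=\frac Zu+\mathsf p(u)+\kappa\,\fb(u)+O\big(|u|^{\gamma+\delta}\big),\qquad u\to0 .
\end{align}
Here, with Euler's Beta function $\mathrm B$,
\begin{align}\label{eq:kappa}
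\kappa:=32\pi^2\,\mathrm B(2+2\mu,2+2\mu)\,g^4\,Z\,(\chi_1-\chi_0)^2\neq0 .
\end{align}
\item The boundary values $t_+$ and $t_-$ of $t$ on $\Gamma$, from above and from below, satisfy
\begin{align}\label{eq:jump}
t_+(E)-t_-(E)=2\pi i\kappa\,(E-E_*)^\gamma+O\big(|E-E_*|^{\gamma+\delta}\big),\qquad E\to E_* .
\end{align}
In particular, $t$ has no single-valued continuation to a punctured neighborhood of $E_*$, and hence no meromorphic one.
\end{enumerate}
\end{theorem}

\begin{remark}
For the relativistic form factor, $\mu=0$, the branching term is $\kappa\,u\log u$ with $\kappa=\frac{64\pi^2}{3e_1^2}g^4(1+O(g^2))$. For $\mu\le-1/4$ it is unbounded, and it approaches the strength of the pole as $\mu\downarrow-1/2$.
\end{remark}

\begin{remark}[Comparison with \cite{bdh-scat,bdh-exact}]
For $\mu\in(0,1/2)$, the identity \eqref{eq:exact} is the formula of \cite{bdh-exact}. The principal term of \cite[Theorem 2.2]{bdh-scat} is the integral in \eqref{eq:g4} with $Z$ replaced by another number of the form $1+O(g^2)$. Integration by parts shows that $\int\dd r\,G(r)(E_*-r)^{-1}$ is bounded uniformly in $g$. Therefore that principal term is accurate up to $C(h,l)g^4$.

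Both statements hold up to an overall sign, in which we differ from the arXiv versions of these papers. On radial functions, $S$ acts as multiplication by $1+2\pi ig^2J(E)t(E)$, which equals $-1+O(g^2)$ at $E=\Re E_*$. The opposite sign would give $3$, which is excluded by $|S(h,l)|\le\norm{h}_2\norm{l}_2$.
\end{remark}

\begin{remark}[Scope]
The range of $\mu$ is optimal, since for $\mu\le-1/2$ the energy is not bounded below (Appendix \ref{app:standard}). Some restriction on $g$ is necessary as well: for $\mu\le0$ there is no ground state at large coupling \cite{bhkp}. In Theorem \ref{thm:branch} the constant $g_0$ depends on $\nu$ and $E_{\max}$. We do not treat processes with several incoming or outgoing bosons.
\end{remark}

\section{Spectral properties and resolvent estimates}\label{sec:spectral}

To deal with both levels at once, we study the operator
\begin{align}\label{eq:L}
L\equiv L(\Delta,v):=\Delta(1-p)+H_f+\sigma\Phi(v)
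\end{align}
on $\mathcal D(H_f)$. Here $p$ is the orthogonal projection onto $\varphi_0$ or onto $\varphi_1$, the function $v$ is complex-valued, and $\Delta$ lies in the interior of a fixed compact set $\mathcal D\subset\C\setminus(-\infty,0]$. The parity $\Pi:=(2p-1)(-1)^N$ commutes with $L$ and anticommutes with $\sigma$.

\subsection{Auxiliary (infrared cut-off) Hamiltonians}

We fix $\eta\in(0,\pi/16)$ and $\epsilon:=\min(\alpha,1)/40$, and define the sector $\Sigma:=\{0\}\cup\{w:|\arg w|\le\pi-\eta\}$. For $w\in\Sigma$, $x\ge0$ and $y\in\C$ with $|y|\le x\sin\eta$, elementary geometry gives
\begin{align}\label{eq:geom}
|w+x|\ge\sin(\eta/2)\,(|w|+x),\qquad w+x+y\in\Sigma .
\end{align}
We choose $d\in(0,1]$ with $\dist(\mathcal D,(-\infty,0])\ge3d$. For a number $\rho\in(0,1/2]$, to be fixed in Proposition \ref{prop:induction}, we set
\begin{align}\label{eq:regions}
\begin{split}
\rho_n&:=d\rho^n,\qquad r_n:=\tfrac18\rho_n\sin\eta,\\
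\cA_n&:=\{w\in\Sigma-\rho_n/2:\ \dist(w,[0,\infty))\le d+\rho_n\},\\
\cA&:=\{w\in\Sigma:\ \dist(w,[0,\infty))\le d\}.
\end{split}
\end{align}
These sets are closed and invariant under translations by $x\ge0$. Moreover, $\cA_n$ contains $\cA_{n+1}$, $\cA$ and the disc $\{|w|\le4r_n\}$.

We divide momentum space into $I_0:=\{|k|\ge\rho_1\}$ and $I_n:=\{\rho_{n+1}\le|k|<\rho_n\}$, $n\ge1$. For a set $I$ of momenta, $H_I$ and $\Phi_I:=\Phi(v1_I)$ denote the field energy and the field operator on the Fock space over $L^2(I)$. Let $v^{(n)}$ be the restriction of $v$ to $I_0\cup\dots\cup I_{n-1}$, extended by zero. Let $L_n$ be the operator \eqref{eq:L} on the space $\cH^{(n)}$ built from these momenta only. In particular, $v^{(0)}=0$, $\cH^{(0)}=\C^2$ and $L_0=\Delta(1-p)$. Bosons with momenta in $\bigcup_{j\ge n}I_j$ are called \emph{soft} (at scale $n$), and we label the corresponding objects by $<$. Thus
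\begin{align}
\cH=\cH^{(n)}\otimes\mathcal F_<,\qquad L=L_n+H_<+\sigma\Phi_<,\qquad L_{n+1}=L_n+H_{I_n}+\sigma\Phi_{I_n}.
\end{align}
We measure $v$ in the Banach space $\cV$ with norm
\begin{align}\label{eq:Vnorm}
\norm{v}_\cV:=\sup_{n\ge0}\rho_n^{-3\epsilon}\beta_n,\qquad \beta_n\equiv\beta_n(v):=\rho_{n+1}^{-1/2}\norm{v1_{I_n}}_2 .
\end{align}
Every $v\in\cV$ satisfies $v,v/\sqrt\omega\in L^2$. By \eqref{eq:standard},
\begin{align}\label{eq:Phi}
\norm{\Phi_{I_n}(H_{I_n}+\rho_{n+1})^{-1/2}}\le3\beta_n,\qquad
\norm{\Phi_<(H_<+\rho_{n+1})^{-1/2}}\le3\sum_{j\ge n}\beta_j,
\end{align}
and the same bounds hold with the two factors in reverse order.

\subsection{Products of resolvents}

Let $O\subset\C$ be closed, and let $Q$ be a bounded continuous function from $O$ to the bounded operators on a space $\cH^{(n)}$ or $\cH$. Let $W$ be a normal operator with spectrum in $O$ on an auxiliary separable Hilbert space $\mathcal G$. Representing $W$ as a multiplication operator, we define $Q(W)$ fiberwise on the tensor product with $\mathcal G$. It commutes with all bounded Borel functions of $W$.

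\begin{definition}\label{def:chain}
We say that $Q$ has \emph{chain bound $M$ on $O$} if
\begin{align}\label{eq:chain}
\norm{Q(W_0)\,\sigma B_1\,Q(W_1)\cdots\sigma B_m\,Q(W_m)}\le M^{m+1}\prod_{j=1}^m[B_j]
\end{align}
holds for every $\mathcal G$, every $m\ge0$, all normal operators $W_0,\dots,W_m$ on $\mathcal G$ with spectra in $O$, and all bounded operators $B_1,\dots,B_m$ on $\mathcal G$ for which
\begin{align}
[B_j]:=\max\big\{\big\||W_{j-1}|^{1/2}B_j\big\|,\ \big\|B_j|W_j|^{1/2}\big\|\big\}
\end{align}
is finite.
\end{definition}

We shall apply this to $Q(w)=w(L_n-\cE_n+w)^{-1}$, where $\cE_n$ is an eigenvalue of $L_n$. For $\mathcal G=\C$, the bound reads
\begin{align}\label{eq:scalar}
\norm{Q(w_0)\sigma Q(w_1)\cdots\sigma Q(w_m)}\le M^{m+1}\prod_{j=1}^m\max(|w_{j-1}|,|w_j|)^{1/2}.
\end{align}
So every spin flip gains half a power of the energy. The space $\mathcal G$ makes room for the bosons that have not yet been coupled.

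The first lemma is the point at which parity enters the induction.

\begin{lemma}\label{lem:disc}
Suppose that $O$ contains the disc $\{|w|\le2r\}$, that $Q$ is holomorphic near this disc, and that $Q(0)\sigma Q(0)=0$. If $Q$ has chain bound $M$ on $O\cap\{|w|\ge r\}$, then it has chain bound $3M$ on $O$.
\end{lemma}

\begin{proof}
Let $\pi_j$ be the spectral projection of $W_j$ onto $\{|w|<r\}$. For $\zeta$ on the circle $|\zeta|=2r$, put $W_j^\zeta:=\zeta\pi_j+W_j(1-\pi_j)$, and let $b_j$ be a Borel square root of $W_j(\zeta-W_j)^{-1}\pi_j+1-\pi_j$. Denote the average over the circle by $\langle\cdot\rangle_\zeta$. Cauchy's formula gives
\begin{align}\label{eq:split}
Q(W_j)=\big\langle\pi_jQ(W_j^\zeta)\pi_j\big\rangle_\zeta+\big\langle b_jQ(W_j^\zeta)b_j\big\rangle_\zeta,
\end{align}
and the first term equals $Q(0)\otimes\pi_j$. Furthermore,
\begin{align}\label{eq:bj}
|b_j|^2\le\min(1,|W_j|/r),\qquad |W_j^\zeta|\,|b_j|^2\le2|W_j| .
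\end{align}
We insert \eqref{eq:split} into the left-hand side of \eqref{eq:chain} and obtain $2^{m+1}$ terms. A term vanishes if the first summand is chosen at two adjacent positions, because $Q(0)\sigma Q(0)=0$. Each remaining term is an average of chains for the operators $W_j^\zeta$, multiplied by contractions at both ends. The vertices of these chains are $B_j'=c_{j-1}B_jc_j$, where $c_j\in\{\pi_j,b_j\}$ and $(c_{j-1},c_j)\ne(\pi_{j-1},\pi_j)$.

If $c_j=b_j$, the second inequality in \eqref{eq:bj} yields $\|B_j'|W_j^\zeta|^{1/2}\|\le\sqrt2\,[B_j]$. If $c_j=\pi_j$, then $c_{j-1}=b_{j-1}$, and the first inequality yields
\begin{align*}
\big\|B_j'|W_j^\zeta|^{1/2}\big\|\le\sqrt{2r}\,\norm{b_{j-1}B_j}\le\sqrt2\,\big\||W_{j-1}|^{1/2}B_j\big\|\le\sqrt2\,[B_j].
\end{align*}
The norm with the weight on the left is estimated symmetrically. The spectra of the $W_j^\zeta$ lie in $O\cap\{|w|\ge r\}$, so we obtain the chain bound $2\sqrt2M\le3M$.
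\end{proof}

The second lemma couples additional bosons.

\begin{lemma}\label{lem:add}
Suppose that $R_n(w):=(L_n-\cE_n+w)^{-1}$ exists on $\cA_n\setminus\{0\}$, and that $Q_n(w):=wR_n(w)$ extends continuously to $0$ and has chain bound $M$ on $\cA_n$. Let $I$ be $I_n$ or the set of all soft momenta, and let $\beta$ be the corresponding right-hand side in \eqref{eq:Phi}. Let $O\subset\cA_n$ be closed and $c\in(0,1]$, with
\begin{align}\label{eq:cond}
|w+x|\ge c\,(|w|+x+\rho_{n+1}),\qquad w\in O,\ x\in\spec H_I .
\end{align}
If $2M\beta\le c^{1/2}$, then $R'(w):=(L_n+H_I+\sigma\Phi_I-\cE_n+w)^{-1}$ exists for $w\in O$. The function $wR'(w)$ has chain bound $2M/c$ on $O$, and
\begin{align}\label{eq:diff}
\norm{wR'(w)-wR_n(w+H_I)}\le2c^{-3/2}M^2\beta,\qquad w\in O .
\end{align}
\end{lemma}

\begin{proof}
Let $W$ be normal on $\mathcal G$ with spectrum in $O$. We enlarge $\mathcal G$ by the Fock space over $L^2(I)$. On the enlarged space, $\widetilde W:=W+H_I$ is normal and has its spectrum in $\cA_n$. With Borel square roots, we define
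\begin{align*}
B:=\widetilde W^{-1/2}\Phi_I\widetilde W^{-1/2},\qquad \tau:=W^{1/2}\widetilde W^{-1/2}.
\end{align*}
By \eqref{eq:cond} and \eqref{eq:Phi}, we have $\norm\tau\le c^{-1/2}$ and, with respect to the weights $\widetilde W$, $[B]\le c^{-1/2}\beta\le1/(2M)$.

First let $W=w$ be a number. Then $R_n(w+H_I)$ is the inverse of $L_n+H_I-\cE_n+w$, and
\begin{align*}
\big(\sigma\Phi_IR_n(\widetilde W)\big)^m=\sigma\Phi_I\widetilde W^{-1/2}\;Q_n(\widetilde W)\big(\sigma BQ_n(\widetilde W)\big)^{m-1}\;\widetilde W^{-1/2}.
\end{align*}
By the chain bound, the norm of this operator decays like $2^{-m}$. So the Neumann series converges and $R'(w)$ exists. For general $W$ the series reads
\begin{align}\label{eq:neumann}
WR'(W)=\tau\sum_{m\ge0}Q_n(\widetilde W)\big(-\sigma BQ_n(\widetilde W)\big)^m\,\tau .
\end{align}
The terms with $m\ge1$ give \eqref{eq:diff}.

Now we insert \eqref{eq:neumann} at every position of a chain for $wR'(w)$. The result is a sum of chains for $Q_n$, in which each original vertex $B_j$ is replaced by $\tau_{j-1}B_j\tau_j$. We have $|\widetilde W_j|^{1/2}|\tau_j|=|W_j|^{1/2}$, so the new vertex has norm $[\tau_{j-1}B_j\tau_j]\le c^{-1/2}[B_j]$. Each geometric series contributes a factor at most $2M$, and the two outermost factors $\tau$ contribute $c^{-1}$. This gives the chain bound $2M/c$.
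\end{proof}

\subsection{Resolvent estimates}

\begin{proposition}\label{prop:induction}
There is a constant $\bC\ge1$, depending only on $\eta$, $\mathcal D$ and $d$, with the following property. Fix $\rho\le1/2$ with $\rho^\epsilon\bC\le1$, so that $M_n:=\bC^{n+1}\le\bC\rho_n^{-\epsilon}$. Then there is $\beta_*>0$ such that, for $\norm v_\cV<\beta_*$ and all $n\ge0$:
\begin{enumerate}[(i)]
\item $L_n$ has an isolated eigenvalue $\cE_n$ with a rank-one Riesz projection $P_n$, and $\Pi P_n=P_n\Pi=P_n$.
\item $R_n(w)=(L_n-\cE_n+w)^{-1}$ exists on $\cA_n\setminus\{0\}$. The function $Q_n(w)=wR_n(w)$, with $Q_n(0)=P_n$, has chain bound $M_n$ on $\cA_n$.
\item $\cE_0=0$, $P_0=p$, and, with $P_\Omega$ the vacuum projection for the shell $I_n$,
\begin{align}\label{eq:step}
\norm{P_{n+1}-P_n\otimes P_\Omega}+\frac{|\cE_{n+1}-\cE_n|}{\rho_{n+1}}\le CM_n^2\beta_n\le C\bC^2\norm v_\cV\,\rho_n^\epsilon .
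\end{align}
\end{enumerate}
\end{proposition}

\begin{proof}
Note that (i) implies $P_n\sigma P_n=0$, since $\sigma$ anticommutes with $\Pi$.

For $n=0$ we have $Q_0(w)=p+(1-p)w/(w+\Delta)$, which is bounded on $\cA_0$ because $|w+\Delta|\ge d$ there. On $\{|w|\ge r_0\}$, every vertex satisfies $\norm{B_j}\le r_0^{-1/2}[B_j]$, so $Q_0$ has a chain bound on this part of $\cA_0$. Lemma \ref{lem:disc} extends it to $\cA_0$. This proves (i) and (ii) for $n=0$ if $\bC$ is large.

Assume (i) and (ii) for some $n$. We apply Lemma \ref{lem:add} with $I=I_n$ and
\begin{align*}
O:=\big\{w\in\Sigma-\tfrac34\rho_{n+1}:\ \dist(w,[0,\infty))\le d+\rho_n,\ |w|\ge r_{n+1}/2\big\}\subset\cA_n .
\end{align*}
The spectrum of $H_{I_n}$ is contained in $\{0\}\cup[\rho_{n+1},\infty)$. For $x=0$, condition \eqref{eq:cond} follows from $|w|\ge r_{n+1}/2$. For $x\ge\rho_{n+1}$, it follows from \eqref{eq:geom} applied to $w+\frac34\rho_{n+1}$ and $x-\frac34\rho_{n+1}\ge x/4$. The constant $c$ depends only on $\eta$. The smallness condition holds for small $\beta_*$, because $M_n^2\beta_n\le\bC^2\beta_*$.

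The circle $|w|=r_{n+1}/2$ lies in $O$. Inside it, $wR_n(w+H_{I_n})$ is holomorphic and takes the value $P_n\otimes P_\Omega$ at $0$. Define $P_{n+1}:=(2\pi i)^{-1}\oint R'(w)\,\dd w$ along this circle. By \eqref{eq:diff}, $\norm{P_{n+1}-P_n\otimes P_\Omega}\le CM_n^2\beta_n<1$. Hence $P_{n+1}$ has rank one. It commutes with $\Pi$, so it has a definite parity, and this must be the parity of $P_n\otimes P_\Omega$. Let $\cE_{n+1}=\cE_n+\delta_n$ be the corresponding eigenvalue. Then
\begin{align*}
-\delta_nP_{n+1}=\frac1{2\pi i}\oint\big(wR'(w)-wR_n(w+H_{I_n})\big)\,\dd w ,
\end{align*}
and \eqref{eq:diff} completes the proof of \eqref{eq:step}. In particular, $|\delta_n|\le r_{n+1}/4$ if $\beta_*$ is small.

Let $w\in\cA_{n+1}\setminus\{0\}$. By \eqref{eq:geom}, the point $w-\delta_n$ lies in $O$ or inside the circle, so $R_{n+1}(w)$ exists. If $|w|\ge r_{n+1}$, then $w-\delta_n\in O$ and $\frac34|w|\le|w-\delta_n|\le\frac54|w|$. Since $R_{n+1}(w)=R'(w-\delta_n)$, the function $Q_{n+1}$ has chain bound $4M_n/c$ on $\cA_{n+1}\cap\{|w|\ge r_{n+1}\}$. By Lemma \ref{lem:disc}, it has chain bound $12M_n/c$ on $\cA_{n+1}$. The induction closes if $\bC\ge12/c$.
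\end{proof}

The reduced resolvent $\oR_n(w):=R_n(w)(1-P_n)=(Q_n(w)-Q_n(0))/w$ is holomorphic near $\cA_n$. From \eqref{eq:scalar} and the maximum principle on the disc of radius $2r_n$, we obtain
\begin{align}\label{eq:red1}
\norm{\oR_n(w)}\le CM_n\rho_n^{-1},\qquad w\in\cA_n,
\end{align}
and, for $|w|,|w'|\le2r_n$,
\begin{align}\label{eq:red2}
\norm{\oR_n(w)\sigma P_n}\le CM_n^2\rho_n^{-1/2},\qquad
\norm{\oR_n(w)\sigma\oR_n(w')\sigma P_n}\le CM_n^3\rho_n^{-1}.
\end{align}
Since $P_n\sigma P_n=0$, the bound \eqref{eq:scalar} for $(w_0,w_1,w_2)=(0,w,0)$ also gives
\begin{align}\label{eq:Xn}
X_n(w):=\Tr\big[P_n\sigma\oR_n(w)\sigma\big],\qquad |X_n(w)|\le M_n^3,\qquad w\in\cA_n .
\end{align}
Next, we remove the infrared cut-off.

\begin{proposition}\label{prop:limit}
Let $\beta_*$ be small enough and $\norm v_\cV<\beta_*$. The limits $\cE:=\lim\cE_n$ and $P:=\lim P_n\otimes P_{\Omega_<}$ exist, $P$ is a rank-one projection, and $LP=\cE P$. Moreover,
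\begin{align}\label{eq:conv}
|\cE-\cE_n|+\norm{P-P_n\otimes P_{\Omega_<}}\le C\norm v_\cV\,\rho_n^\epsilon .
\end{align}
The resolvent $R(w):=(L-\cE+w)^{-1}$ exists on $\cA\setminus\{0\}$, and
\begin{align}\label{eq:res}
\norm{R(w)}\le C|w|^{-1}(1+|w|^{-\epsilon}).
\end{align}
The objects $\cE_n,P_n,X_n,\cE,P$ and $R(w)$ depend holomorphically on $(\Delta,v)$. If $v$ is replaced by $v^{(n)}$, then $\cE$, $P$ and $R(w)$ become $\cE_n$, $P_n\otimes P_{\Omega_<}$ and $R_n(w+H_<)$.
\end{proposition}

\begin{proof}
Convergence, \eqref{eq:conv} and the last sentence follow from \eqref{eq:step}. A norm limit of rank-one projections is a rank-one projection. We have $\norm{(L-\cE_n)P_n\otimes P_{\Omega_<}}\le C\norm{v-v^{(n)}}_2\to0$ and $L$ is closed, so $LP=\cE P$.

Given $w\in\cA\setminus\{0\}$, let $n$ be the least index with $|w|\ge\rho_{n+1}$. Since $|\cE-\cE_n|\le r_{n+1}/2$, \eqref{eq:geom} shows that $w':=w+\cE_n-\cE$ lies in $\cA_n$ and satisfies \eqref{eq:cond} for all $x\ge0$. We apply Lemma \ref{lem:add} to all soft momenta and $O=\{w'\}$, which is allowed because $M_n\sum_{j\ge n}\beta_j\le C\beta_*$. It gives $\norm{R(w)}\le CM_n/|w|$, and hence \eqref{eq:res}.

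Holomorphy of $\cE_n$, $P_n$ and $X_n$ follows inductively from the contour integrals. It passes to the uniform limits $\cE$ and $P$, and then to $R(w)$.
\end{proof}

We call $v$ \emph{admissible} if $\beta_n(v)\le\frac14\beta_*\rho_n^\alpha$ for all $n$. For such $v$, the soft bosons can be coupled much more strongly without leaving the ball. Indeed, put
\begin{align}\label{eq:vs}
v_s:=v^{(n)}+s\,(v-v^{(n)}),\qquad q_n:=\rho_n^{\alpha-3\epsilon}.
\end{align}
Then $\norm{v_s}_\cV\le\beta_*/2$ for all complex $s$ with $|s|\le2/q_n$. If $Y$ is holomorphic and bounded on the ball $\norm v_\cV<\beta_*$, Cauchy's estimates therefore give
\begin{align}\label{eq:cauchy}
\Big\|Y(v)-\sum_{j=0}^{m-1}\frac1{j!}\,\partial_s^jY(v_s)\big|_{s=0}\Big\|\le2\,q_n^m\sup\norm Y .
\end{align}

\begin{lemma}\label{lem:adm}
Let $v$ be admissible.
\begin{enumerate}[(i)]
\item $wR(w)\to P$ strongly as $w\downarrow0$. In particular, $\ker(L-\cE)$ is the range of $P$.
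\item There is a continuous function $X$ on $\cA$ with $|X|\le C$ and $|X-X_n|\le C\rho_n^\epsilon$ on $\cA$. For $w\ne0$ it is given by $X(w)=\Tr[P\sigma R(w)\sigma]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Choose $n$ with $\rho_{n+1}<w^{4/5}\le\rho_n$. By \eqref{eq:res}, \eqref{eq:cauchy} with $m=1$, and \eqref{eq:red1},
\begin{align*}
\norm{wR(w)-P_n\otimes w(w+H_<)^{-1}}\le Cw^{-\epsilon}q_n+Cw\rho_n^{-1-\epsilon}\to0 .
\end{align*}
The operator $w(w+H_<)^{-1}$ is a contraction which equals $1$ on $\Omega_<$, and $P_{\Omega_<}\to1$ strongly as $n\to\infty$. Together with \eqref{eq:conv} this proves the convergence. If $L\psi=\cE\psi$, then $\psi=wR(w)\psi\to P\psi$.

(ii) Replacing $v$ by $v^{(n)}$ turns $X_{n+1}$ into $X_n$. Thus \eqref{eq:Xn} and \eqref{eq:cauchy} give $|X_{n+1}-X_n|\le2q_nM_{n+1}^3\le C\rho_n^\epsilon$ on $\cA$. For $w\neq0$, the number $X_n(w)$ is the value of $\Tr[P\sigma R(w)\sigma]$ at $v^{(n)}$, and $v^{(n)}\to v$ in $\cV$.
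\end{proof}

\subsection{Spectral estimates for the dilated Hamiltonian}

We define
\begin{align}\label{eq:Theta}
\Theta_0:=\{\theta:|\Re\theta|<1,\ |\Im\theta|<\pi/4-\eta\},\qquad \Theta_1:=\{\theta\in\Theta_0:\Im\theta>\eta\}.
\end{align}
For $i\in\{0,1\}$ and $\theta\in\Theta_i$, the operator $L^i:=e^\theta(H^\theta-e_i)$ has the form \eqref{eq:L}, with $p$ the projection onto $\varphi_i$ and
\begin{align}\label{eq:v}
\Delta=e^\theta(e_{1-i}-e_i),\qquad v=ge^\theta f^\theta .
\end{align}
All these values of $\Delta$ lie in the interior of one compact set $\mathcal D\subset\C\setminus(-\infty,0]$. By \eqref{eq:Htheta}, $\beta_n(v)\le C|g|\rho_n^\alpha$. So there is $g_1>0$ such that $v$ is admissible for all complex $g$ with $|g|<g_1$, and $v$ is a holomorphic $\cV$-valued function of $(g,\theta)$. We mark the objects belonging to $L^i$ by a superscript $i$, and define
\begin{align}
\lambda_i:=e_i+e^{-\theta}\cE^i,\qquad P_i^\theta:=P^i .
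\end{align}
Note that $\Pi^0=-\Pi^1$, and that the quantity $\chi_i$ in \eqref{eq:Zchi} equals $e^\theta X^i(0)$.

\begin{proposition}\label{prop:model}
If $g_1$ is small enough, the following holds for $|g|<g_1$.
\begin{enumerate}[(i)]
\item $\lambda_i$, $Z$ and $\chi_i$ are independent of $\theta$, and they are even holomorphic functions of $g$. For real $\tau$ and $\theta,\theta+\tau\in\Theta_i$, we have $P_i^{\theta+\tau}=U_\tau P_i^\theta U_\tau^{-1}$.
\item For real $g$, $\lambda_0=\inf\spec H$ is a simple eigenvalue of $H$ with projection $P_0^{\theta=0}$, and \eqref{eq:values} holds.
\item Let $\theta\in\Theta_1$ be imaginary. Then $\spec H^\theta$ is contained in the union of the cones $\lambda_i+\{xe^{-i\phi}:x\ge0,\ |\phi-\Im\theta|\le\eta\}$, $i=0,1$. For each $d_1>0$, and $|g|$ small depending on $d_1$, the resolvent $(H^\theta-z)^{-1}$ is uniformly bounded for $z$ outside the cones with $|z-e_0|,|z-e_1|\ge d_1$.
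\end{enumerate}
\end{proposition}

\begin{proof}
(i) The operators $H^\theta$ and $H^{\theta+\tau}$ are unitarily equivalent, so each has both $\lambda_i(\theta)$ and $\lambda_i(\theta+\tau)$ as eigenvalues. Put $w=e^\theta(\lambda_i(\theta)-\lambda_i(\theta+\tau))=O(g)$. If $w\neq0$, Proposition \ref{prop:limit} shows that neither $w$ nor $-w$ lies in $\Sigma$, which is impossible. The covariance of $P_i^\theta$ now follows from Lemma \ref{lem:adm} (i). Thus $\lambda_i$, $Z$ and $\chi_i$ are holomorphic in $\theta$ and invariant under real shifts, hence constant in $\theta$. Conjugation with $(-1)^N$ changes the sign of $g$ and commutes with $\sigma$, so they are even in $g$.

(ii) At $\theta=0$, $H-\lambda_0+w$ is invertible for all $w>0$. This and Lemma \ref{lem:adm} (i) give the first claim. The values of $Z$ and $\chi_i$ at $g=0$ are read off from \eqref{eq:Zchi}. Let $\psi(g)$ be the holomorphic eigenvector for $\lambda_1$ with $\langle\varphi_1\otimes\Omega,\psi(g)\rangle=1$. The first order of the eigenvalue equation gives $\psi'(0)=-\varphi_0\otimes a\big(f^\theta/(e^{-\theta}\omega-e_1)\big)^*\Omega$. Pairing the equation with $\varphi_1\otimes\Omega$ and rotating the contour, we find
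\begin{align*}
\lambda_1=e_1-g^2\int\dd^3k\,\frac{f^\theta(k)^2}{e^{-\theta}|k|-e_1}+O(g^4)=e_1-g^2\int_0^\infty\frac{J(x)\,\dd x}{x-e_1-i0}+O(g^4).
\end{align*}

(iii) Let $z$ lie outside the cones, so that $e^\theta(\lambda_i-z)\in\Sigma\setminus\{0\}$ for both $i$. If $|z-e_i|\le d/2$ for some $i$, then Proposition \ref{prop:limit} applies. If $|z-e_i|\ge d_1$ for both $i$, then \eqref{eq:geom} gives, for $x\geq 0$ and small $g$,
\begin{align*}
|e_i+e^{-\theta}x-z|\ge\sin(\eta/2)(|\lambda_i-z|+x)-|\lambda_i-e_i|\ge c(1+x).
\end{align*}
By \eqref{eq:standard}, the Neumann series in $g$ then converges uniformly.
\end{proof}

\section{Proof of the main results}

This section has four parts. In Section \ref{sec:prelim} we express $T$ through $F$, and in Section \ref{sec:tech} we continue $F$ analytically. Section \ref{sec:key} contains the expansion at the resonance. The theorems are deduced in Section \ref{sec:proofs}.

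\subsection{Preliminary scattering formula}\label{sec:prelim}

The next lemma combines the arguments of \cite[Theorem 4.3]{bdh-scat} and \cite{bdh-exact}. We include a proof which covers all $\mu>-1/2$.

\begin{lemma}\label{lem:prelim}
Let $g$ be real and let $\Psi$ be a normalized ground state of $H$. For $h,l\in\mathfrak h_0$, the limits \eqref{eq:asy} exist and
\begin{align}\label{eq:prelim}
T(h,l)=2\pi ig^2\lim_{y\downarrow0}\int_0^\infty\dd r\,G(r)\big(F(\lambda_0+r+iy)+F(\lambda_0-r)\big).
\end{align}
\end{lemma}

\begin{proof}
Write $\widetilde H=H-\lambda_0$. The commutation relations, tested against vectors in $\mathcal D(H)$, show that $a(h)^*\Psi$ and $a(h)\Psi$ lie in $\mathcal D(H)$, and that
\begin{align}\label{eq:cook}
\begin{split}
\partial_t\,e^{it\widetilde H}a(h_t)^*\Psi&=ig\,\langle f,h_t\rangle\,e^{it\widetilde H}\sigma\Psi,\\
\partial_t\,e^{it\widetilde H}a(h_t)\Psi&=-ig\,\langle h_t,f\rangle\,e^{it\widetilde H}\sigma\Psi .
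\end{split}
\end{align}
Here $\langle f,h_t\rangle$ is the Fourier transform of $\tilde h(r):=r^2f(r)\int\dd\hat k\,h(r\hat k)\in C_c^\infty(0,\infty)$. It decays rapidly, so the limits \eqref{eq:asy} exist.

We have $a(h_t)\Psi\to0$ as $|t|\to\infty$. This follows from the Riemann--Lebesgue lemma for finite sums of product states, and for $\Psi$ by \eqref{eq:aa} and density. Hence $\langle a_\pm(h)^*\Psi,a_\pm(l)^*\Psi\rangle=\langle h,l\rangle$. Moreover, \eqref{eq:asy} implies $e^{-is\widetilde H}a_-(l)^*\Psi=a_-(l_s)^*\Psi$. Therefore
\begin{align*}
T(h,l)&=\big\langle a_+(h)^*\Psi-a_-(h)^*\Psi,\,a_-(l)^*\Psi\big\rangle\\
&=-ig\int_\R\dd s\,\langle h_s,f\rangle\,\langle\sigma\Psi,a_-(l_s)^*\Psi\rangle
=-2\pi ig\,\langle\sigma\Psi,a_-(w)^*\Psi\rangle ,
\end{align*}
where $w(k):=\overline{\tilde h(|k|)}\,l(k)\in\mathfrak h_0$. In the last step we used Fourier inversion and the fact that $l\mapsto a_-(l)^*\Psi$ is a linear isometry.

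Next we integrate both identities in \eqref{eq:cook}, with $w$ in place of $h$, over $(-\infty,0]$. We insert a factor $e^{yt}$ and let $y\downarrow0$. This gives
\begin{align*}
a_-(w)^*\Psi&=a(w)^*\Psi-g\lim_{y\downarrow0}\int\dd^3k\,w(k)f(k)\,(\widetilde H-|k|-iy)^{-1}\sigma\Psi,\\
a(w)\Psi&=-g\int\dd^3k\,\overline{w(k)}f(k)\,(\widetilde H+|k|)^{-1}\sigma\Psi .
\end{align*}
Finally, $\langle\sigma\Psi,a(w)^*\Psi\rangle=\langle a(w)\Psi,\sigma\Psi\rangle$ and $r^2f(r)\int\dd\hat k\,w(r\hat k)=G(r)$. This proves \eqref{eq:prelim}.
\end{proof}

\subsection{Technical ingredients}\label{sec:tech}

We fix $\nu$ and $E_{\max}$ as in Theorem \ref{thm:branch}; for Theorem \ref{thm:BW}, any choice will do. We take $\eta$ so small that
\begin{align}\label{eq:eta}
3\eta<\min(\nu,\pi/4-\nu),\qquad 24\,\eta E_{\max}<e_1\sin\nu .
\end{align}
Then $\theta_\pm:=i(\nu\pm2\eta)$ belong to $\Theta_1$. For $|g|<g_1$, $\theta\in\Theta_0$ and $z\notin\spec H^\theta$, we define
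\begin{align}\label{eq:Ftheta}
F^\theta(z):=\Tr\big[P_0^\theta\sigma(H^\theta-z)^{-1}\sigma\big].
\end{align}
This function is jointly holomorphic in $(g,\theta,z)$ and even in $g$.

\begin{lemma}\label{lem:F}
For small real $g$ we have $F^{\theta_\pm}=F$ on $\{\Im z>0\}\cup(-\infty,\lambda_0)$. For $z$ in the upper half-plane or on the negative axis, the coefficient of $g^2$ in $F^{\theta_\pm}(z)$ is
\begin{align}\label{eq:F2}
F_2(z)=\int_0^\infty\dd x\,\frac{J(x)}{x-z}\Big(\frac1{e_1-z}+\frac1{e_1+x}\Big)^2-\frac1{e_1-z}\int_0^\infty\frac{J(x)\,\dd x}{(e_1+x)^2}.
\end{align}
The function $F_2$ continues meromorphically from the upper half-plane to $\{\Re z>0\}$, with no pole other than $e_1$.
\end{lemma}

\begin{proof}
For $z$ near $-1$, a Neumann series shows that $z\notin\spec H^\theta$ for all $\theta\in\Theta_0$. By Proposition \ref{prop:model} (i), $F^\theta(z)$ is invariant under real shifts of $\theta$. So it is constant in $\theta$ and equals $F(z)$. The first claim follows from Proposition \ref{prop:model} (ii), (iii) and the identity theorem.

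It suffices to verify \eqref{eq:F2} for $z$ near $-1$ and $\theta=0$. The ground state, normalized to have overlap $1$ with $\varphi_0\otimes\Omega$, has the convergent expansion
\begin{align*}
\varphi_0\otimes\Omega-g\,\varphi_1\otimes a\big(f/(e_1+\omega)\big)^*\Omega+g^2\psi_2+O(g^3),\qquad \psi_2\perp\varphi_0\otimes\Omega .
\end{align*}
We insert this expansion and the Neumann series of the resolvent into $F$. The vector $\psi_2$ does not contribute at order $g^2$. The one-boson terms give the first integral in \eqref{eq:F2}, and the normalization gives the second. The last claim follows by deforming the contour, since $J$ is holomorphic for $\Re x>0$.
\end{proof}

\subsection{Key ingredients}\label{sec:key}

In this section $\theta\in\{\theta_+,\theta_-\}$, and all estimates are uniform in complex $g$ with $|g|<g_1$. We study
\begin{align}\label{eq:sF}
\sF(w):=\Tr\big[P^0\sigma R^1(w)\sigma\big]=e^{-\theta}F^\theta(\lambda_1-e^{-\theta}w),\qquad w\in\cA\setminus\{0\},
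\end{align}
and we set $\kappa_\theta:=e^{-(\gamma+1)\theta}\kappa$, with $\kappa$ given by the formula in \eqref{eq:kappa}. The first lemma isolates the contribution of two soft bosons at a given scale.

\begin{lemma}\label{lem:key}
There is a number $m_0$ such that, for all $n\ge1$ and $w\in\Sigma$ with $0<|w|\le r_n/2$,
\begin{align}\label{eq:key}
w^5\sF(w)=\mathsf h_n(w)+\int_0^{r_n}\dd x\,\frac{(-x)^3\varrho_n(x)}{w+x}+O\big(|w|^{4-\epsilon}q_n^6\big).
\end{align}
Here $\mathsf h_n$ is holomorphic on the full disc $|w|\le r_n/2$ and bounded there by $C\rho_n^{-m_0}$. The density satisfies
\begin{align}\label{eq:density}
\big|\varrho_n(x)-\kappa_\theta x^{\gamma+2}\big|\le Cx^{\gamma+2}\big(\rho_n^\epsilon+\rho_n^{-1-8\epsilon}x\big).
\end{align}
\end{lemma}

\begin{proof}
In this proof, a function of $w$ is called \emph{regular} if it is holomorphic on $|w|\le r_n/2$ and bounded there by $C\rho_n^{-m}$, for some $m$ independent of $n$.

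\emph{Step 1: Reduction to fourth order.} We replace $v$ by $v_s$ from \eqref{eq:vs}. The resulting function $\sF(w;s)$ is even in $s$, as conjugation with $(-1)^{N_<}$ shows. By \eqref{eq:res} and \eqref{eq:cauchy} with $m=6$, the sum of its Taylor coefficients of orders $0$, $2$ and $4$ differs from $\sF(w)$ by $O(|w|^{-1-\epsilon}q_n^6)$. It remains to analyze these three coefficients.

Let $(\phi,\psi):=\langle\overline\phi,\psi\rangle$, where the bar is complex conjugation in the momentum representation. The operators $L^i$, $L_n^i$, $\sigma$ and $V:=\sigma\Phi_<$ are symmetric for this bilinear form. Hence so are the resolvents and the eigenprojections. We can thus write $P_n^i=\psi^i(\psi^i,\cdot)$ with $(\psi^i,\psi^i)=1$ and $\norm{\psi^i}\le C$. With $\Psi(s):=P^0(v_s)\,\psi^0\otimes\Omega_<=\sum_ms^m\Psi_m$, we have
\begin{align}\label{eq:Fs}
\sF(w;s)=\frac{\big(\sigma\Psi(s),R^1(w;v_s)\,\sigma\Psi(s)\big)}{(\Psi(s),\Psi(s))}.
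\end{align}
By \eqref{eq:conv}, the denominator stays close to $1$ for $|s|\le1$ if $\beta_*$ is small, and it equals $1$ at $s=0$. Write $\cE^i(v_s)=\cE_n^i+s^2\mathsf e_2^i+s^4\mathsf e_4^i+\dots$. By Cauchy's estimates, the $\Psi_m$, the $\mathsf e_m^i$ and the Taylor coefficients of $(\Psi(s),\Psi(s))^{-1}$ are bounded uniformly in $n$.

The eigenvalue equation gives
\begin{align*}
(L_n^0-\cE_n^0+H_<)\Psi_m=-V\Psi_{m-1}+\sum_{j\ge2}\mathsf e_j^0\Psi_{m-j}.
\end{align*}
The operator on the left preserves the number of soft bosons, and it is injective when this number is positive. By induction, $\Psi_m$ contains at most $m$ soft bosons. Their number is congruent to $m$ modulo $2$, since $\Psi(-s)=(-1)^{N_<}\Psi(s)$. With $x_j=|k_j|$, $x=x_1+x_2$ and integrals over soft momenta, we obtain
\begin{align}\label{eq:Psi12}
\begin{split}
\Psi_1&=-\int\dd^3k_1\,v(k_1)\,\oR_n^0(x_1)\sigma\psi^0\otimes a(k_1)^*\Omega_<,\\
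\Psi_2^{(2)}&=\int\dd^3k_1\dd^3k_2\,v(k_1)v(k_2)\,R_n^0(x)\sigma\oR_n^0(x_1)\sigma\psi^0\otimes a(k_1)^*a(k_2)^*\Omega_< .
\end{split}
\end{align}
The superscript $(2)$ denotes the component with two soft bosons.

\emph{Step 2: Only one term is not regular.} Put $\widetilde R:=R_n^1(w+H_<)$. For fixed $w$ and small $s$, we expand $R^1(w;v_s)$ in a Neumann series around $\widetilde R$. The coefficients of order at most $4$ in \eqref{eq:Fs} are finite sums, with bounded weights, of terms
\begin{align}\label{eq:terms}
\big(\sigma\Psi_a,\ \widetilde RY_1\widetilde R\cdots Y_j\widetilde R\,\sigma\Psi_b\big),\qquad Y_1,\dots,Y_j\in\{-V,\mathsf e_2^1,\mathsf e_4^1\},\quad j\le4 .
\end{align}
Here $V$ counts as order $1$, $\mathsf e_m^1$ and $\Psi_m$ count as order $m$, and the total order is at most $4$. At each factor $\widetilde R$, we decompose according to the number of soft bosons. This number is at most the order to the right of the factor, and at most the order to its left. So it is $0$, $1$ or $2$, and $V$ is bounded on these sectors.

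With no soft boson, $\widetilde R=P_n^1/w+\oR_n^1(w)$. With one soft boson we use parity. The vectors $\sigma\Psi_b$ lie in $\{\Pi^1=1\}$, and $V$ and $\widetilde R$ preserve this subspace. In the presence of exactly one soft boson, the component in $\cH^{(n)}$ has parity $-1$ and is annihilated by $P_n^1$. So $\widetilde R$ acts as $\oR_n^1(w+H_<)$. By \eqref{eq:red1}, $w\widetilde R$ is regular in both cases. There are at most five factors $\widetilde R$, so all terms without a two-boson factor become regular after multiplication by $w^5$.

Two soft bosons require order exactly $2$ on both sides, which can happen at only one factor of a given term. The sum of all these contributions is $(\xi,\widetilde R\xi)$, where
\begin{align*}
\xi:=\big(\sigma\Psi_2-V\widetilde R\sigma\Psi_1+V\widetilde RV\widetilde R\sigma\Psi_0\big)^{(2)} .
\end{align*}
The vector $w\xi$ is regular. Therefore $w^5(\xi,\oR_n^1(w+H_<)\xi)$ is regular, and we are left with $w^5\big(\xi,P_n^1(w+H_<)^{-1}\xi\big)$.

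\emph{Step 3: The two-boson term.} By \eqref{eq:Psi12}, we have
\begin{align*}
\xi=\int\dd^3k_1\dd^3k_2\,v(k_1)v(k_2)\,\Xi\otimes a(k_1)^*a(k_2)^*\Omega_<,
\end{align*}
where
\begin{align}\label{eq:Xi}
\Xi=\sigma R_n^0(x)\sigma\oR_n^0(x_1)\sigma\psi^0
+\sigma\oR_n^1(w+x_1)\sigma\oR_n^0(x_1)\sigma\psi^0
+\sigma\oR_n^1(w+x_1)\sigma R_n^1(w)\sigma\psi^0 .
\end{align}
Let $Y(w,x_1,x_2)$ be the symmetrization of $w\,(\psi^1,\Xi)$ in $x_1$ and $x_2$, and put
\begin{align}\label{eq:j}
\mathsf j(x):=4\pi x^2v(x)^2=4\pi g^2e^{-2\mu\theta}x^{1+2\mu}\big(1+O(x^2)\big).
\end{align}
Then
\begin{align}\label{eq:two}
w^5\big(\xi,P_n^1(w+H_<)^{-1}\xi\big)=2\int_0^{\rho_n}\!\!\int_0^{\rho_n}\dd x_1\dd x_2\;\mathsf j(x_1)\mathsf j(x_2)\,\frac{w^3\,Y(w,x_1,x_2)^2}{w+x}.
\end{align}
The function $Y$ is holomorphic for $|w|\le2r_n$. By \eqref{eq:red1} and $\norm{Q_n^i}\le M_n$, it is bounded there by $C\rho_n^{-4}/x$. Also, $|\mathsf j(x_1)\mathsf j(x_2)|\,x^{-2}$ is integrable, because $\mu>-1/2$. Hence the region $x>r_n$ contributes a regular function to \eqref{eq:two}. In the region $x\le r_n$, we replace the numerator by its value at $w=-x$. The difference quotient is holomorphic for $|w|\le2r_n$, and by the maximum principle it also contributes a regular function. This proves \eqref{eq:key} with
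\begin{align}\label{eq:rho}
\varrho_n(x):=2\int_0^x\dd x_1\,\mathsf j(x_1)\,\mathsf j(x-x_1)\,Y(-x,x_1,x-x_1)^2 .
\end{align}

\emph{Step 4: The density.} Let $x\le r_n$ and $w=-x$. In \eqref{eq:Xi} we insert $R_n^0(x)=P_n^0/x+\oR_n^0(x)$ and $R_n^1(w)=P_n^1/w+\oR_n^1(w)$. After pairing with $\psi^1$, the three terms which contain only reduced resolvents are $O(M_n^4/\rho_n)$, by \eqref{eq:red2} and the symmetry of the bilinear form. With $\zeta_n:=(\psi^1,\sigma\psi^0)$, we find
\begin{align*}
w\,(\psi^1,\Xi)=\frac wx\,\zeta_nX_n^0(x_1)+\zeta_nX_n^1(w+x_1)+O(M_n^4x/\rho_n).
\end{align*}
By \eqref{eq:Xn} and Cauchy's estimate, $X_n^i(y)=X_n^i(0)+O(M_n^3|y|/\rho_n)$ for $|y|\le r_n$. Since $w/x=-1$, it follows that
\begin{align*}
Y(-x,x_1,x_2)=\zeta_n\big(X_n^1(0)-X_n^0(0)\big)+O(M_n^4x/\rho_n).
\end{align*}
By \eqref{eq:conv}, $\zeta_n^2=\Tr[P_n^0\sigma P_n^1\sigma]=Z+O(\rho_n^\epsilon)$. By Lemma \ref{lem:adm} (ii), $X_n^i(0)=e^{-\theta}\chi_i+O(\rho_n^\epsilon)$. Thus
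\begin{align*}
Y(-x,x_1,x_2)^2=e^{-2\theta}Z(\chi_1-\chi_0)^2+O\big(\rho_n^\epsilon+\rho_n^{-1-8\epsilon}x\big).
\end{align*}
We insert this and \eqref{eq:j} into \eqref{eq:rho}. Since $\int_0^x(x_1(x-x_1))^{1+2\mu}\dd x_1=\mathrm B(2+2\mu,2+2\mu)\,x^{\gamma+2}$, we obtain \eqref{eq:density}.
\end{proof}

We have only a crude bound on $\mathsf h_n$. However, $\mathsf h_n$ is holomorphic on a disc much larger than $|w|$, so it becomes negligible after sufficiently many derivatives.

\begin{proposition}\label{prop:expansion}
There are $w_0\in(0,e_1/2)$ and $\delta>0$ such that, for $0<|w|\le w_0$ and $|\arg w|\le\pi-3\eta/2$,
\begin{align}\label{eq:Fexp}
\Big|\sF(w)-\frac Zw-\mathsf p_\theta(w)-\kappa_\theta\,\fb(w)\Big|\le C|w|^{\gamma+\delta}.
\end{align}
Here $\mathsf p_\theta$ is a polynomial of degree at most $\gamma$ with coefficients bounded by $C$, and $\fb$ is defined with the principal branch.
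\end{proposition}

\begin{proof}
Fix $\delta\in(0,\epsilon/2]$ such that $(\gamma,\gamma+\delta]$ contains no integer, and fix an integer $m\ge4m_0+5(\gamma+6)$. Let $\phi(w):=w^5(\sF(w)-\kappa_\theta\fb(w))$. The function $\fb(w)-\int_0^1x^\gamma(w+x)^{-1}\dd x$ extends holomorphically to $|w|<1$. This follows from Euler's reflection formula if $\gamma\notin\N_0$, and from polynomial division otherwise. Hence
\begin{align}\label{eq:bint}
w^5\,\fb(w)-\int_0^1\dd x\,\frac{(-x)^3x^{\gamma+2}}{w+x}
\end{align}
is holomorphic for $|w|<1$ as well.

Given a small $w$ in the stated sector, choose $n$ with $\rho_{n+1}<|w|^{4/5}\le\rho_n$. We differentiate \eqref{eq:key} and \eqref{eq:bint} $m$ times. For $\mathsf h_n$ we use Cauchy's estimate on a disc of radius $r_n/4$. For the remainder in \eqref{eq:key} we use it on a disc of radius $c|w|$ inside $\Sigma$. With \eqref{eq:density} and \eqref{eq:geom}, we get
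\begin{align*}
|\phi^{(m)}(w)|&\le C\rho_n^{-m_0-m}+C\int_0^\infty\dd x\,\frac{x^{\gamma+5}(\rho_n^\epsilon+\rho_n^{-1-8\epsilon}x)}{(|w|+x)^{m+1}}+C|w|^{4-\epsilon-m}q_n^6 .
\end{align*}
The first term also covers the holomorphic function \eqref{eq:bint} and the part $x>r_n$ of the integral in it. Now $\rho_n$ is comparable to $|w|^{4/5}$, and $\gamma+5=4+4\alpha$. Therefore
\begin{align*}
|\phi^{(m)}(w)|\le C|w|^{\gamma+5-m}\Big(|w|+|w|^{\frac45\epsilon}+|w|^{\frac15-\frac{32}5\epsilon}+|w|^{\frac45\alpha-\frac{77}5\epsilon}\Big)\le C|w|^{\gamma+5+\delta-m},
\end{align*}
where we used the choice of $m$ and $\epsilon=\min(\alpha,1)/40$.

The number $\gamma+5+\delta$ is larger than $4$ and is not an integer. By \eqref{eq:res}, $\phi$ and its first $m$ derivatives are bounded at $w_0$. We integrate $m$ times within the sector, starting from $w_0$. This shows that $\phi$ equals a polynomial of degree at most $\gamma+5$, with bounded coefficients, plus $O(|w|^{\gamma+5+\delta})$. By Lemma \ref{lem:adm} (i), $w^{-4}\phi(w)\to Z$ as $w\downarrow0$. So the polynomial has the form $Zw^4+w^5\mathsf p_\theta(w)$.
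\end{proof}

\subsection{Proofs of Theorems \ref{thm:BW} and \ref{thm:branch}}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:BW}]
Let $\theta=\theta_+$. By \eqref{eq:values}, $\Im\lambda_1\le-cg^2$ for small $g>0$. So the cones in Proposition \ref{prop:model} (iii) meet the real axis only at $\lambda_0$. By Lemma \ref{lem:F}, $F(\lambda_0+E+i0)=F^\theta(\lambda_0+E)$, locally uniformly in real $E\ne0$. Lemma \ref{lem:prelim} then gives \eqref{eq:exact}.

Next we show that
\begin{align}\label{eq:r}
\Big|F^\theta(\lambda_0+E)-\frac Z{E_*-E}\Big|\le Cg^2,\qquad E\in\R\setminus\{0\}.
\end{align}

First let $|E-e_1|\ge w_0/2$. We keep $E$ fixed and let $g$ vary in a small complex disc that does not depend on $E$. Then $F^\theta(\lambda_0+E)$ is uniformly bounded. For $|E|\le d$ this follows from Lemma \ref{lem:adm} (ii), since it equals $e^\theta X^0(-e^\theta E)$. For $|E|\ge d$ it follows from Proposition \ref{prop:model} (iii). The difference in \eqref{eq:r} is therefore bounded, holomorphic and even in $g$, and it vanishes at $g=0$. This proves \eqref{eq:r} for such $E$.

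For the remaining energies we keep the distance to the resonance fixed instead. For $\Im u<0$ and $|u|\le w_0$, put
\begin{align*}
\mathsf r(u,g):=F^\theta(\lambda_1-u)-Z/u=e^\theta\sF(e^\theta u)-Z/u .
\end{align*}
This function is holomorphic and even in $|g|<g_1$, and $\mathsf r(u,0)=0$. By Proposition \ref{prop:expansion}, $|\mathsf r(u,g)|\le C|u|^{-q}$ with $q:=\max(-\gamma,1/2)<1$. Cauchy's estimates in $g$ give
\begin{align}\label{eq:r2}
\mathsf r(u,g)=g^2\mathsf r_2(u)+O\big(g^4|u|^{-q}\big),\qquad |\mathsf r_2(u)|\le C|u|^{-q}.
\end{align}
By Lemma \ref{lem:F}, $\mathsf r_2(u)$ is the sum of $F_2(e_1-u)$ and a linear combination of $u^{-1}$ and $u^{-2}$. So it extends meromorphically to $|u|<e_1$, and $u=0$ is its only possible pole. The bound in \eqref{eq:r2} excludes this pole. Hence $\mathsf r_2$ is bounded for $|u|\le w_0$. If $g>0$ is small and $|E-e_1|<w_0/2$, then $u=E_*-E$ satisfies $\Im u\le-cg^2$ and $|u|\le w_0$. Thus $g^4|u|^{-q}\le Cg^2$, and \eqref{eq:r} follows.

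Since $F(\lambda_0-E)$ is real for $E>0$, adding \eqref{eq:r} at $E$ and its complex conjugate at $-E$ gives \eqref{eq:uniform}. The Cauchy--Schwarz inequality yields $\int|G|\le(\sup J)\norm h_2\norm l_2$, which proves \eqref{eq:g4}. The lower bound is Lemma \ref{lem:sharp}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:branch}]
The term $F(\lambda_0-E)$ is holomorphic for $E\notin(-\infty,0]$. So it suffices to study $F(z)$ with $z=\lambda_0+E$.

(i) Put $y(z):=\Im\big(e^{i\nu}(z-\lambda_0)\big)$ and $y_1:=y(\lambda_1)=e_1\sin\nu+O(g^2)$. Let $D$ be the open disc of radius $E_{\max}$ around $\lambda_0$, and define
\begin{align*}
D_+&:=\{z\in D:y(z)>0\}\setminus\big\{\lambda_1+xe^{-i\phi}:x\ge0,\ \nu\le\phi\le\nu+3\eta\big\},\\
D_-&:=\{z\in D:y_1/2<y(z)<y_1\}.
\end{align*}
By Proposition \ref{prop:model} (iii) and \eqref{eq:eta}, $F^{\theta_\pm}$ is holomorphic on $D_\pm$. Again by \eqref{eq:eta}, $D_+\cup D_-$ is the half-disc $\{z\in D:y(z)>0\}$ without the ray $\lambda_0+\Gamma$. The set $D_+\cap D_-$ is convex and meets the upper half-plane. By Lemma \ref{lem:F}, the two functions agree on it. Together they define the continuation of $F$ to $\lambda_0+(\mathcal O\setminus\Gamma)$. Within $D$, the ray $\lambda_0+\Gamma$ meets the cones belonging to $\theta_+$ and $\theta_-$ only at $\lambda_1$. Hence $F^{\theta_+}$ continues $F$ across the ray from above, and $F^{\theta_-}$ does so from below.

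(ii) We have $F^\theta(\lambda_1-u)=e^\theta\sF(e^\theta u)$. Furthermore, $\fb(e^\theta u)=e^{\gamma\theta}\fb(u)$, up to a multiple of $u^\gamma$ if $\gamma\in\N_0$. So Proposition \ref{prop:expansion} gives an expansion of the form \eqref{eq:expansion} for both $F^{\theta_+}$ and $F^{\theta_-}$. It holds in particular on the sectors
\begin{align*}
-\pi-\nu\le\arg u\le0\quad\text{for }\theta_+,\qquad 0\le\arg u\le\pi-\nu\quad\text{for }\theta_- .
\end{align*}
In the interiors of these sectors, the points $\lambda_1-u$ with small $|u|$ lie in $D_+$ and $D_-$, respectively. The two functions agree for small $u>0$, so the two polynomials coincide. The Taylor polynomial of $F(\lambda_0-E)$ at $E_*$ is absorbed into $\mathsf p$. Finally, $\kappa\ne0$ for small $g>0$ by \eqref{eq:values}.

(iii) The upper side of $\Gamma$ corresponds to $\arg u=-\pi-\nu$, and the lower side to $\arg u=\pi-\nu$. In both cases of \eqref{eq:b}, the two values of $\fb(u)$ differ by $2\pi i(E-E_*)^\gamma$. So \eqref{eq:jump} follows from (ii), and the jump is non-zero for all $E\in\Gamma\setminus\{E_*\}$ close to $E_*$.
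\end{proof}

\appendix

\section{Standard estimates}\label{app:standard}

For $h,h/\sqrt\omega\in L^2$, the Cauchy--Schwarz inequality and the commutation relations give the well-known bounds
\begin{align}\label{eq:aa}
\norm{a(h)\psi}\le\norm{h/\sqrt\omega}_2\big\|H_f^{1/2}\psi\big\|,\qquad
\norm{a(h)^*\psi}\le\norm{h/\sqrt\omega}_2\big\|H_f^{1/2}\psi\big\|+\norm h_2\norm\psi .
\end{align}
They hold on the Fock space over $L^2(I)$ for any measurable set $I$. Consequently, for $x>0$,
\begin{align}\label{eq:standard}
\norm{\Phi(v1_I)(H_I+x)^{-1/2}}\le2\norm{v1_I/\sqrt\omega}_2+x^{-1/2}\norm{v1_I}_2 .
\end{align}
Taking adjoints gives the same bound with the factors reversed. In particular, $\Phi(v)$ is infinitesimally bounded with respect to $H_f$.

Now let $\mu\le-1/2$. Consider the product of a unit vector $\varphi$ with $\sigma\varphi=\varphi$ and the coherent state with amplitude $-g1_{\{|k|\ge x\}}f/\omega$. Its energy is at most $e_1-g^2\int_{|k|\ge x}f^2/\omega$, which tends to $-\infty$ as $x\downarrow0$. So there is no ground state for any $g\neq0$.

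\section{The order of the error term}

\begin{lemma}\label{lem:sharp}
There are $h=l\in\mathfrak h_0$ and $c>0$ such that the left-hand side of \eqref{eq:g4} is at least $cg^4$ for all small $g>0$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:F} and the holomorphy of $F^{\theta_+}$, $\lambda_i$ and $Z$ in $g^2$, we have
\begin{align*}
t(E)-t_{\BW}(E)=g^2t_2(E)+O(g^4),
\end{align*}
uniformly on compact subsets of $(0,\infty)\setminus\{e_1\}$. Here $t_2(E)-F_2(E+i0)-F_2(-E)$ is a rational function of $E$. By \eqref{eq:F2}, $F_2(-E)$ is real and
\begin{align*}
\Im F_2(E+i0)=\frac{4\pi e_1^2\,J(E)}{(e_1^2-E^2)^2}.
\end{align*}
This function is positive and has Gaussian decay, so it is not rational on $(e_1,\infty)$. Hence $\Im t_2$ has a fixed non-zero sign on some compact interval in $(e_1,\infty)$. Let $h=l\neq0$ be radial, with radial support in this interval. Then $G\ge0$ and $\int G\,t_2\ne0$, and the claim follows from \eqref{eq:exact}.
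\end{proof}

\section*{List of main notations}

\begin{center}
\begin{tabular}{l|l}
Symbol & Place of definition\\ \hline
$H$, $K$, $\sigma$, $f$ & \eqref{eq:H}, \eqref{eq:f}\\
$J$, $\alpha$, $\gamma$ & \eqref{eq:J}\\
$H^\theta$, $Z$, $\chi_i$ & \eqref{eq:Htheta}, \eqref{eq:Zchi}\\
$S$, $T$ & \eqref{eq:ST}\\
$G$, $F$, $E_*$, $t$, $t_{\BW}$, $\fb$ & Definition \ref{def:main}\\
$L$, $\Pi$ & \eqref{eq:L} and below\\
$\eta$, $\epsilon$, $\Sigma$ & above \eqref{eq:geom}\\
$\rho_n$, $r_n$, $\cA_n$, $\cA$ & \eqref{eq:regions}\\
$\cV$, $\beta_n$ & \eqref{eq:Vnorm}\\
$\cE_n$, $P_n$, $R_n$, $Q_n$, $M_n$ & Proposition \ref{prop:induction}\\
$\oR_n$, $X_n$ & above \eqref{eq:red1}, \eqref{eq:Xn}\\
$v_s$, $q_n$ & \eqref{eq:vs}\\
$F^\theta$, $\sF$ & \eqref{eq:Ftheta}, \eqref{eq:sF}
\end{tabular}
\end{center}

\begin{thebibliography}{99}

\bibitem{abd} A. Abdesselam, \emph{The ground state energy of the massless spin-boson model}, Ann. Henri Poincar\'e \textbf{12} (2011), 1321--1347.

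\bibitem{affs} W. K. Abou Salem, J. Faupin, J. Fr\"ohlich and I. M. Sigal, \emph{On the theory of resonances in non-relativistic QED and related models}, Adv. Appl. Math. \textbf{43} (2009), arXiv:0711.4708.

\bibitem{bbkm} V. Bach, M. Ballesteros, M. K\"onenberg and L. Menrath, \emph{Existence of ground state eigenvalues for the spin-boson model with critical infrared divergence and multiscale analysis}, J. Math. Anal. Appl. \textbf{453} (2017), arXiv:1605.08348.

\bibitem{bbp} V. Bach, M. Ballesteros and A. Pizzo, \emph{Existence and construction of resonances for atoms coupled to the quantized radiation field}, Adv. Math. \textbf{314} (2017).

\bibitem{bfp} V. Bach, J. Fr\"ohlich and A. Pizzo, \emph{An infrared-finite algorithm for Rayleigh scattering amplitudes, and Bohr's frequency condition}, Comm. Math. Phys. \textbf{274} (2007).

\bibitem{bfs} V. Bach, J. Fr\"ohlich and I. M. Sigal, \emph{Quantum electrodynamics of confined nonrelativistic particles}, Adv. Math. \textbf{137} (1998).

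\bibitem{bdfh} M. Ballesteros, D.-A. Deckert, J. Faupin and F. H\"anle, \emph{One-boson scattering processes in the massive Spin-Boson model}, J. Math. Anal. Appl. \textbf{489} (2020), arXiv:1810.09135.

\bibitem{bdh-res} M. Ballesteros, D.-A. Deckert and F. H\"anle, \emph{Analyticity of resonances and eigenvalues and spectral properties of the massless Spin-Boson model}, J. Funct. Anal. \textbf{276} (2019), arXiv:1801.04021.

\bibitem{bdh-scat} M. Ballesteros, D.-A. Deckert and F. H\"anle, \emph{Relation between the resonance and the scattering matrix in the massless Spin-Boson model}, Comm. Math. Phys. \textbf{370} (2019), arXiv:1801.04843.

\bibitem{bdh-exact} M. Ballesteros, D.-A. Deckert and F. H\"anle, \emph{One-boson scattering processes in the massless Spin-Boson model -- a non-perturbative formula}, Adv. Math. \textbf{371} (2020), arXiv:1907.03013.

\bibitem{bhkp} V. Betz, B. Hinrichs, M. N. Kraft and S. Polzer, \emph{On the Ising phase transition in the infrared-divergent spin boson model}, arXiv:2501.19362.

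\bibitem{hh} D. Hasler and I. Herbst, \emph{Ground states in the spin boson model}, Ann. Henri Poincar\'e \textbf{12} (2011), arXiv:1003.5923.

\bibitem{hhs} D. Hasler, B. Hinrichs and O. Siebert, \emph{FKN formula and ground state energy for the spin boson model with external magnetic field}, Ann. Henri Poincar\'e \textbf{23} (2022), arXiv:2106.08659.

\bibitem{lehur} K. Le Hur, \emph{Kondo resonance of a microwave photon}, arXiv:1104.0708.

\bibitem{mz} E. A. Muljarov and R. Zimmermann, \emph{Dephasing in quantum dots: quadratic coupling to acoustic phonons}, Phys. Rev. Lett. \textbf{93} (2004), arXiv:cond-mat/0312510.

\bibitem{pizzo} A. Pizzo, \emph{One-particle (improper) states in Nelson's massless model}, Ann. Henri Poincar\'e \textbf{4} (2003).

\bibitem{reker} J. Reker, \emph{Existence of resonances for the spin-boson model with critical coupling function}, J. Math. Anal. Appl. \textbf{483} (2020), 123628.

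\bibitem{simon} B. Simon, \emph{Resonances in $n$-body quantum systems with dilatation analytic potentials and the foundations of time-dependent perturbation theory}, Ann. of Math. \textbf{97} (1973), 247--274.

\end{thebibliography}

\end{document}
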